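\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Sharp $L^1$ stability for the nonlocal Alexandrov theorem]{Sharp $L^1$ stability \\ for the nonlocal Alexandrov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the distance in measure between a bounded regular set and a single ball is controlled linearly by the $L^1$ distance of its nonlocal mean curvature from a constant. The estimate holds in every dimension and for every fractional order, needs no smallness assumption, and has the optimal dependence on the diameter. Earlier estimates required either the Lipschitz seminorm of the curvature or a set already close to a ball in $C^1$.

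The main tool is a reflection inequality in which each chord of the set is reflected across its own bisector.

A related argument shows that the discrete volume-preserving fractional mean curvature flow converges exponentially fast to a single ball, with no restriction on the dimension or on the order.
\end{abstract}

\maketitle

\section{Introduction}

Alexandrov's theorem~\cite{A} says that a closed, connected, embedded hypersurface with constant mean curvature is a sphere.

In geometric flows, the curvature is only known to be close to a constant, and usually in an integral norm. Such information does not force closeness to one sphere, because chains of almost tangent balls can occur~\cite{CM,JN}. Estimates with a single sphere need further hypotheses, such as a uniform ball condition~\cite{CV} or small excess~\cite{FZ}.

The nonlocal mean curvature of~\cite{CRS} is more rigid, since distant parts of a set interact. Alexandrov's theorem holds for it without connectedness~\cite{CFSW,CFMN}, and the Lipschitz seminorm of the curvature controls the distance from one ball~\cite{CFMN}.

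To our knowledge, it has remained open whether an integral norm of the curvature, or even its oscillation, gives such a control for general sets. The method of the moving planes reads the curvature at two points only, and an integral norm gives no information there.

We answer this question with the weakest Lebesgue norm and the optimal rate. The precise framework is the following.

\medskip

Let $n\geq2$ and $s\in(0,1)$. We call $E\subset\R^n$ \emph{regular} if it is nonempty, open, bounded and of class $C^{1,\alpha}$ for some $\alpha>s$. Its fractional perimeter and its nonlocal mean curvature at $x\in\pa E$ are
\[
P_s(E):=\int_E\int_{E^c}\frac{dx\,dy}{|x-y|^{n+s}},\qquad
H_E(x):=\mathrm{P.V.}\int_{\R^n}\frac{\chi_{E^c}(y)-\chi_E(y)}{|x-y|^{n+s}}\,dy .
\]
We write $x_E$ for the barycenter of $E$, and $B_E=B_{r_E}(x_E)$ for the ball with the same barycenter and volume as $E$. Our main theorem is:

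\begin{thm}\label{main}
For every regular set $E$ and every $\lambda\in\R$,
\begin{equation}\label{eq:main}
\int_{E\triangle B_E}\big(r_E+|x-x_E|\big)\,dx\leq C(n)\,\frac{(\diam E)^{n+s+2}}{|E|}\int_{\pa E}|H_E-\lambda|\,d\Hn .
\end{equation}
In particular, if $|E|=|B_1|$, then
\[
|E\triangle B_E|\leq C(n)\,(\diam E)^{n+s+2}\,\|H_E-\lambda\|_{L^1(\pa E)} .
\]
\end{thm}

The regularity of $E$ is used only qualitatively, and $E$ need not be connected. Both the linear rate and the power of the diameter in~\eqref{eq:main} are optimal, see Remark~\ref{rem:sharp}.

The oscillation of the curvature also gives uniform closeness, measured by
\[
\rho(E):=\inf\big\{\rho_e-\rho_i \,:\, B_{\rho_i}(x)\subset E\subset B_{\rho_e}(x)\text{ for some }x\in\R^n\big\}.
\]

\begin{thm}\label{unif}
For every regular set $E$ with $|E|=|B_1|$,
\[
\rho(E)\leq C(n,s)\,(\diam E)^{n+s+3}\,\Hn(\pa E)\,\osc_{\pa E}H_E .
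\]
\end{thm}

Two earlier results are closest to these. Ciraolo, Figalli, Maggi and Novaga~\cite{CFMN} bound $\rho(E)$ linearly by the Lipschitz seminorm of $H_E$, and obtain $C^2$ closeness when that seminorm is small. Theorems~\ref{main} and~\ref{unif} keep the linear rate and use no derivative of $H_E$. De Gennaro, Kubin and Kubin~\cite{DKK} prove an estimate in terms of the $L^2$ norm for small $C^1$ normal deformations of a ball. Theorem~\ref{main} needs no such assumption.

The integral form is suited to the volume-preserving fractional mean curvature flow, in which $\pa E_t$ moves with outer normal velocity $\ol H_{E_t}-H_{E_t}$, the bar denoting the average over $\pa E_t$. Convergence of this flow is known for convex initial sets~\cite{CSV,CN,JL} and for nearly spherical ones~\cite{CN}. Theorem~\ref{main} gives a result without convexity or curvature bounds.

\begin{cor}\label{smooth}
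Let $(E_t)_{t\geq0}$ be a smooth solution of this flow whose diameter and surface area stay bounded. Then $|E_t\triangle B_{E_t}|\to0$ as $t\to\infty$.
\end{cor}

For general initial sets one uses a time-discrete scheme, see~\cite{MPS,DKK}. Let $d_F:=\dist(\cdot,F)-\dist(\cdot,F^c)$ and $h\in(0,1]$. A \emph{discrete flow} with step $h$ is a sequence $(E_k)_{k\geq0}$ in which $E_{k+1}$ minimizes
\begin{equation}\label{scheme}
P_s(G)+\frac1h\int_G d_{E_k}\,dx\qquad\text{among measurable $G$ with }|G|=|B_1| .
\end{equation}
Minimizers exist by the direct method, and we identify each with its set of points of density one.

\begin{thm}\label{flow}
There is $\gamma=\gamma(n)>0$ with the following property. Let $E_0$ be open and bounded, with $|E_0|=|B_1|$ and $P_s(E_0)<\infty$. For every discrete flow starting from $E_0$, there are $x_\infty\in\R^n$ and $C>0$ such that
\[
B_{1-Ce^{-\gamma kh}}(x_\infty)\subset E_k\subset B_{1+Ce^{-\gamma kh}}(x_\infty)\qquad\text{for all }k\geq0 .
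\]
\end{thm}

Balls of nonpositive radius are understood to be empty. For a scheme of this type, exponential convergence was proved in~\cite{DKK} when $n=2$, or when $n\leq7$ and $s$ is close to $1$. In those cases the minimizers are known to be smooth.

\begin{rem}
The rate $\gamma$ does not depend on $h$, but in general our constant $C$ does. Thus we do not prove convergence of the flat flows, obtained as $h\to0$, for arbitrary initial sets. Remark~\ref{rem:uniform} gives an explicit class of initial sets for which $C=1$.
\end{rem}

Our starting point is an idea of Dipierro, Poggesi, Thompson and Valdinoci~\cite{DPTV}, used there for the fractional Serrin problem. If $x_*$ is the reflection of $x$ across $\{x_1=0\}$, then
\begin{equation}\label{key}
\frac1{|x-y|^{n+s}}-\frac1{|x_*-y|^{n+s}}\geq\frac{2(n+s)}{D^{n+s+2}}\,x_1y_1\qquad\text{if }x_1,y_1>0\text{ and }|x_*-y|\leq D .
\end{equation}
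A bound of this kind also appears in~\cite{CFMN}. It says that an asymmetry located anywhere produces a gain proportional to the distance from the plane. In~\cite{DPTV} this gain is matched with a barrier that vanishes at the same linear rate, so that one estimate covers both the Hopf lemma and the corner lemma.

Because the gain is exactly bilinear, up to the plane, it can be summed over all chords of $E$, however short. Given $e\in\Sph$ and $x\in E$, consider the maximal open segment in $E$ that passes through $x$ with direction $e$. Call its endpoints $p_e(x)$ and $q_e(x)$, and set
\[
m_e(x):=\Big(\frac{p_e(x)+q_e(x)}2-x_E\Big)\cdot e .
\]
This function vanishes when $E$ is a ball. Theorem~\ref{main} rests on the next inequality.

\begin{thm}\label{chord}
For every regular set $E$, every $e\in\Sph$ and every $\lambda\in\R$,
\[
\int_E|m_e|\,dx\leq\frac{(\diam E)^{n+s+2}}{2(n+s)|E|}\int_{\pa E}|H_E-\lambda|\,|\nu\cdot e|\,d\Hn ,
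\]
where $\nu$ is the outer unit normal.
\end{thm}

The sign of the interaction between two chords is the classical fact behind continuous Steiner symmetrization~\cite{BLL,B}. It was used to prove symmetry of critical points in~\cite{CHVY,GPSY}. Here we combine it with the bilinear gain, and then recover the distance from a ball from the functions $m_e$ with no loss in the exponent.

\smallskip

Section~\ref{sec:tools} contains the proof of Theorem~\ref{chord} and this geometric estimate. In Section~\ref{sec:main} we deduce Theorems~\ref{main} and~\ref{unif} and Corollary~\ref{smooth}. Section~\ref{sec:flow} treats the discrete flow.

\section{Quantitative reflection along chords}\label{sec:tools}

\subsection{Notation and setting}
The letters $c,C$ denote positive constants that may change from line to line. In this section they depend only on $n$. Given $D>0$ and $\eps\geq0$, we put
\[
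K_\eps(z):=(|z|^2+\eps^2)^{-\frac{n+s}2},\qquad\kappa_\eps:=\frac{n+s}2\,(D^2+\eps^2)^{-\frac{n+s+2}2},
\]
and $K:=K_0$, $\kappa:=\kappa_0$. Differentiation with respect to $|z|^2$ shows that
\begin{equation}\label{split}
L_\eps(z):=K_\eps(z)-\kappa_\eps\,(D^2-|z|^2)_+\quad\text{is a nonincreasing function of }|z| .
\end{equation}
Since $|x_*-y|^2-|x-y|^2=4x_1y_1$, the case $\eps=0$ is a restatement of~\eqref{key}.

Fix $e\in\Sph$. For a bounded open set $E$ and $z\in e^\perp$, let $E_z:=\{t: z+te\in E\}$. A \emph{chord} is a connected component $I=(a_I,b_I)$ of some $E_z$. We write $z_I$ for this $z$, and
\[
m_I:=\tfrac12(a_I+b_I),\qquad p_I:=z_I+a_Ie,\qquad q_I:=z_I+b_Ie .
\]
Integration over chords is defined by $\int f(I)\,dI:=\int_{e^\perp}\sum_{I:\,z_I=z}f(I)\,dz$. If $x_E=0$, Fubini's theorem gives
\begin{equation}\label{fub}
\int|I|\,dI=|E|,\qquad\int|I|\,m_I\,dI=0,\qquad\int|I|\,|m_I|\,dI=\int_E|m_e|\,dx .
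\end{equation}
If $E$ is regular, almost every line parallel to $e$ crosses $\pa E$ transversally at finitely many points. By the area formula, for $f\geq0$,
\begin{equation}\label{area}
\int\big(f(p_I)+f(q_I)\big)\,dI=\int_{\pa E}f\,|\nu\cdot e|\,d\Hn .
\end{equation}
In particular, the measure $dI$ is finite.

\subsection{The chord inequality: proof of Theorem~\ref{chord}}
We begin with the interaction of two intervals.

\begin{lem}\label{two}
Let $g:\R\to\R$ be even and Lipschitz. For bounded open intervals $I,J$ with midpoints $m_I,m_J$, set
\[
\Phi(I,J):=-\int_I\int_Jg'(\tau-t)\,dt\,d\tau .
\]
Then $\Phi(J,I)=-\Phi(I,J)$. Suppose that $m_I\geq m_J$ and that, for some $b\geq0$, we have $-g'(u)\geq bu$ for a.e.\ positive $u\in I-J$. Then
\[
\Phi(I,J)\geq b\,|I|\,|J|\,(m_I-m_J).
\]
\end{lem}

\begin{proof}
The first claim holds because $g'$ is odd. The function $w(u):=|I\cap(J+u)|$ is a nonincreasing function of $|u-(m_I-m_J)|$ and vanishes outside $I-J$. Hence $w(u)\geq w(-u)$ for $u>0$, and
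\[
\Phi(I,J)=\int_0^\infty(-g'(u))\big(w(u)-w(-u)\big)\,du\geq b\int_\R u\,w(u)\,du=b\,|I|\,|J|\,(m_I-m_J).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chord}]
Assume that $x_E=0$ and take $D:=\diam E$. For $\eps>0$, let
\[
H^\eps(x):=\int_{\R^n}\big(1-2\chi_E(y)\big)K_\eps(x-y)\,dy .
\]
For $x\in\pa E$, let $T_x:=\{y:(y-x)\cdot\nu(x)<0\}$. By symmetry,
\begin{equation}\label{tangent}
H^\eps(x)=2\int_{\R^n}(\chi_{T_x}-\chi_E)(y)\,K_\eps(x-y)\,dy,
\end{equation}
and the same formula with $\eps=0$ gives $H_E(x)$. Since $\alpha>s$, the integrals $\int_{T_x\triangle E}K(x-y)\,dy$ are bounded uniformly in $x$. Thus $H^\eps\to H_E$ pointwise and boundedly on $\pa E$.

For two chords $I,J$, define $\Phi(I,J)$ using $g(u):=K_\eps(z_I-z_J+ue)$. This function is even, and does not change when $I$ and $J$ are exchanged. Slicing $E$ into chords, we find
\begin{equation}\label{diff}
H^\eps(q_I)-H^\eps(p_I)=2\int\Big(\int_J\big[g(a_I-t)-g(b_I-t)\big]\,dt\Big)dJ=2\int\Phi(I,J)\,dJ .
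\end{equation}
If $u\in I-J$, then $z_I-z_J+ue$ is a difference of two points of $E$, so its length is at most $D$. For such $u>0$, \eqref{split} gives $-g'(u)\geq2\kappa_\eps u$.

Multiply~\eqref{diff} by $\sgn m_I$ and integrate. As $\Phi$ is bounded and $dI$ is finite, we may symmetrize. By Lemma~\ref{two} and~\eqref{fub},
\begin{align*}
\int\sgn m_I\,\big(H^\eps(q_I)-H^\eps(p_I)\big)\,dI
&=\iint(\sgn m_I-\sgn m_J)\,\Phi(I,J)\,dI\,dJ\\
&\geq2\kappa_\eps\iint|I|\,|J|\,(\sgn m_I-\sgn m_J)(m_I-m_J)\,dI\,dJ\\
&=4\kappa_\eps|E|\int_E|m_e|\,dx .
\end{align*}
Letting $\eps\to0$, we obtain
\begin{equation}\label{strong}
\frac{2(n+s)|E|}{D^{n+s+2}}\int_E|m_e|\,dx\leq\int\big|H_E(q_I)-H_E(p_I)\big|\,dI .
\end{equation}
The triangle inequality and~\eqref{area}, with $f=|H_E-\lambda|$, finish the proof.
\end{proof}

\subsection{Sets with almost centered chords}
We next show that the functions $m_e$ control the distance from a ball linearly. We use the fact that half of a sphere is seen, from a nearby point, under a definite solid angle.

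\begin{lem}\label{vis}
Let $\frac12\leq t\leq|x|\leq2$, and let $A\subset\pa B_t$ be a Borel set with $\Hn(A)\geq\frac12\Hn(\pa B_t)$. Let $\Sigma$ be the set of $e\in\Sph$ such that $x+\tau e\in A$ for some $\tau>0$. Then $\int_\Sigma|x\cdot e|\,de\geq c$.
\end{lem}

\begin{proof}
The map $y\mapsto(y-x)/|y-x|$ is at most two-to-one on $\pa B_t\setminus\{x\}$. Its Jacobian is
\[
\frac{|t^2-x\cdot y|}{t\,|x-y|^n}\geq\frac{|t^2-x\cdot y|}{2\cdot4^n}.
\]
For small $\eta=\eta(n)>0$, the slab $\{y:|t^2-x\cdot y|\leq\eta\}$ contains at most a quarter of the area of $\pa B_t$. The area formula therefore gives $\Hn(\Sigma)\geq c$. For small $\eta'=\eta'(n)>0$, at least half of $\Sigma$ lies in $\{|x\cdot e|\geq\eta'\}$, and the claim follows.
\end{proof}

\begin{prop}\label{geom}
For every nonempty bounded open set $E$,
\[
\int_{E\triangle B_E}\big(r_E+|x-x_E|\big)\,dx\leq C(n)\,M,\qquad\text{where }M:=\int_{\Sph}\int_E|m_e|\,dx\,de .
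\]
\end{prop}

\begin{proof}
Both sides scale in the same way, so we assume that $B_E=B_1$. Let $Q_ex:=x-2(x\cdot e)e$. The segment $[x,Q_ex]$ is the intersection of the line $x+\R e$ with $\ol{B_{|x|}}$. Define
\[
N_e:=\big\{x\in E:[x,Q_ex]\not\subset E\big\}.
\]
A chord $I$ that does not contain $0$ lies entirely in $N_e$, and $\int_I|t|\,dt=|I|\,|m_I|$. If $0\in I$ and, say, $m_I\geq0$, then the part of $I$ in $N_e$ is $[-a_I,b_I)$. The integral of $|t|$ over this part is $\frac12(b_I^2-a_I^2)=|I|\,|m_I|$. Hence
\begin{equation}\label{Ne}
\int_E|m_e|\,dx=\int_{N_e}|x\cdot e|\,dx,
\end{equation}
and so
\[
M=\int_E\omega(x)\,dx,\qquad\text{where }\omega(x):=\int_{\Sph}|x\cdot e|\,\chi_{N_e}(x)\,de .
\]

We first treat the regions outside $B_2$ and inside $B_{1/2}$. For $x\in E$, polar coordinates centered at $x$ give
\[
|B_{|x|}\setminus E|\leq\frac1n\int_{\{x\cdot e>0\}}(2x\cdot e)^n\,\chi_{N_e}(x)\,de\leq2^n|x|^{n-1}\omega(x).
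\]
If $|x|\geq2$, the left-hand side is at least $(|x|^n-1)|B_1|$, so $\omega(x)\geq c|x|$. It also follows that $\omega(x)\geq c\,|B_{1/2}\setminus E|$ for every $x\in E\setminus B_{1/2}$, and this set has measure at least $|B_1|/2$. Therefore
\begin{equation}\label{g1}
\int_{E\setminus B_2}|x|\,dx+|B_{1/2}\setminus E|\leq CM .
\end{equation}

For the remaining annulus, let
\[
\mathcal T:=\big\{t\in[\tfrac12,2]:\Hn(E\cap\pa B_t)\leq\tfrac12\Hn(\pa B_t)\big\},\qquad t_0:=\inf\mathcal T .
\]
The set $\mathcal T$ is nonempty, since $\frac12|B_2\setminus B_{1/2}|>|E|$.

Let $x\in E$ with $t_0<|x|\leq2$. Choose $t\in\mathcal T$ with $t<|x|$, and apply Lemma~\ref{vis} to $A=\pa B_t\setminus E$. For $e\in\Sigma$, the segment $[x,Q_ex]$ meets $A$, so $x\in N_e$. Thus $\omega(x)\geq c$, and
\begin{equation}\label{g2}
|E\cap(B_2\setminus B_{t_0})|\leq CM .
\end{equation}

Now let $x\notin E$ with $\frac12\leq|x|<t_0$. Apply Lemma~\ref{vis} with $t=|x|$ and $A=E\cap\pa B_t$. For $e\in\Sigma$ we have $Q_ex\in E$, and then $Q_ex\in N_e$ because $x\notin E$. Hence
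\[
c\leq\int_{\Sph}|x\cdot e|\,\chi_{N_e}(Q_ex)\,de .
\]
Integrate over these $x$ and substitute $x\mapsto Q_ex$ for each $e$. By~\eqref{Ne},
\begin{equation}\label{g3}
|(B_{t_0}\setminus B_{1/2})\setminus E|\leq CM .
\end{equation}

Estimates \eqref{g1}--\eqref{g3} give $|E\triangle B_{t_0}|\leq CM$. Since $|B_{t_0}\triangle B_1|=\big||B_{t_0}|-|E|\big|\leq|E\triangle B_{t_0}|$, we get $|E\triangle B_1|\leq CM$. One more use of~\eqref{g1} takes care of the weight.
\end{proof}

\section{Closeness to a ball and proofs of Theorems~\ref{main} and~\ref{unif}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{main}]
Integrate the inequality of Theorem~\ref{chord} over $e\in\Sph$ and apply Proposition~\ref{geom}.
\end{proof}

\begin{rem}\label{rem:sharp}
Let $E=TB_1$, with $T=\operatorname{diag}(1+t,(1+t)^{-1},1,\dots,1)$ and $t>0$ small. Then $|E\triangle B_E|$ and $\rho(E)$ are of order $t$. Change variables by $T$ in~\eqref{tangent}, with $\eps=0$. As $|K(Tz)-K(z)|\leq CtK(z)$, we get $\osc H_E=O(t)$. So the linear rates in Theorems~\ref{main} and~\ref{unif} cannot be improved.

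Next let $E$ be the union of two unit balls at a large distance $d$. On the boundary of either ball, $H_E(x)=H_{B_1}-2\int_{B'}K(x-y)\,dy$, where $B'$ is the other ball. Hence $\osc H_E=O(d^{-n-s-1})$, while the left-hand side of~\eqref{eq:main} is of order $d$. So the exponent $n+s+2$ in~\eqref{eq:main} cannot be lowered.
\end{rem}

To pass from closeness in measure to uniform closeness, we touch $\pa E$ with balls. In the rest of this section, constants may also depend on $s$.

\begin{lem}\label{touch}
If $E$ is regular and $|E|=|B_1|$, then
\[
\rho(E)\leq C(n,s)\,\diam E\,\big(|E\triangle B_E|+\osc_{\pa E}H_E\big).
\]
\end{lem}

\begin{proof}
Assume that $B_E=B_1$. Set $a:=|E\triangle B_1|$ and $b:=\osc H_E$, and let $H_1>0$ be the curvature of $B_1$. A ball of radius $t$ has curvature $H_1t^{-s}$. Since $\rho(E)\leq\diam E$, we may suppose that $a+b$ is smaller than a constant depending on $n$ and $s$. Below, $\eta=\eta(n,s)\in(0,\frac14)$ is small, and is fixed before that constant.

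Let $R:=\max_{\ol E}|x|\geq1$, attained at $x\in\pa E$. The set $(B_R\setminus B_1)\cap B_\eta(x)$ has measure at least $c\eta^n\min\{R-1,1\}$, and $1-R^{-s}\leq\min\{R-1,1\}$. Consequently,
\begin{equation}\label{out}
\begin{split}
H_E(x)&=H_1R^{-s}+2\int_{B_R\setminus E}K(x-y)\,dy\\
&\geq H_1R^{-s}+2\eta^{-n-s}\big(c\eta^n\min\{R-1,1\}-a\big)\\
&\geq H_1+\min\{R-1,1\}-Ca .
\end{split}
\end{equation}
In particular $H_E\geq H_1-Ca-b>0$ on all of $\pa E$.

We claim that $B_{1/2}\subset E$. Suppose that $y_0\in B_{1/2}\setminus E$. By the weak $(1,1)$ inequality for the maximal function of $\chi_{B_1\setminus E}$, there is $z\in E\cap B_{1/8}(y_0)$ such that
\[
|B_r(z)\cap(B_1\setminus E)|\leq Ca\,r^n\qquad\text{for all }r>0 .
\]
Let $t:=\dist(z,E^c)\in(0,\frac18]$ and choose $y\in\pa E\cap\pa B_t(z)$. At least half of $B_{\eta t}(y)$ lies outside $B_t(z)$, and $B_{\eta t}(y)\subset B_{2t}(z)\subset B_1$. Therefore
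\[
H_E(y)=H_1t^{-s}-2\int_{E\setminus B_t(z)}K(y-y')\,dy'\leq t^{-s}\big(H_1-|B_1|\eta^{-s}+C\eta^{-n-s}a\big)<0 .
\]
This contradiction proves the claim.

Thus $r:=\dist(0,E^c)\in[\frac12,1]$. Choose $y\in\pa E\cap\pa B_r$. The set $(B_1\setminus B_r)\cap B_\eta(y)$ has measure at least $c\eta^n(1-r)$, and $r^{-s}\leq1+2(1-r)$. Hence
\[
H_E(y)\leq H_1r^{-s}-2\eta^{-n-s}\big(c\eta^n(1-r)-a\big)\leq H_1-(1-r)+Ca .
\]
Subtracting this from~\eqref{out} gives $\min\{R-1,1\}+1-r\leq b+Ca$. As $a+b$ is small, $R-r\leq b+Ca$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unif}]
Use Lemma~\ref{touch}, and bound $|E\triangle B_E|$ by Theorem~\ref{main} with $\lambda$ equal to any value of $H_E$. The two resulting terms can be merged because $\diam E\geq2$ and $\Hn(\pa E)\geq\Hn(\pa B_1)$.
\end{proof}

\begin{rem}
The right-hand side of~\eqref{strong} is also at most $|E|$ times the Lipschitz seminorm of $H_E$. With Proposition~\ref{geom} and Lemma~\ref{touch}, this recovers the linear bound on $\rho(E)$ in~\cite{CFMN}, with a different constant and with no dependence on the surface area.
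\end{rem}

\begin{proof}[Proof of Corollary~\ref{smooth}]
Let $V$ be the normal velocity and $a(t):=|E_t\triangle B_{E_t}|$. Here constants depend on the solution. The first variation formula gives $\frac d{dt}P_s(E_t)=-\|V\|_{L^2(\pa E_t)}^2$. By the bound on the area, $\int_0^\infty\|V\|^2_{L^1(\pa E_t)}\,dt<\infty$, so Theorem~\ref{main} yields $\int_0^\infty a(t)^2\,dt<\infty$. Moreover, for $t<t'$,
\[
|E_t\triangle E_{t'}|\leq\int_t^{t'}\|V\|_{L^1(\pa E_\tau)}\,d\tau\leq C(t'-t)^{1/2}.
\]
As the diameter is bounded, the barycenter is uniformly continuous in $t$, and hence so is $a$. It follows that $a(t)\to0$.
\end{proof}

\section{Moving planes along the flow and proof of Theorem~\ref{flow}}\label{sec:flow}

Minimizers of~\eqref{scheme} may have singular boundaries, so we now use \eqref{key} and~\eqref{split} through competitors. We first prove that the flow preserves, and eventually improves, a reflection property. Its invariance under local flows goes back to~\cite{CG}, and it was used for volume-preserving evolutions in~\cite{FK,KK}. The improvement comes from~\eqref{key}.

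For $\Pi=\{x\cdot e>\mu\}$, let $x_*$ be the reflection of $x$ across $\pa\Pi$, and put $\delta_\Pi(x):=x\cdot e-\mu$. We call $\Pi$ \emph{admissible} for $F$ if $x\in F\cap\Pi$ implies $x_*\in F$. We say that $F$ is \emph{centered in} $\ol{B_\varrho(\xi)}$ if every half-space at positive distance from this ball is admissible. By considering the bisector of $x$ and $y$, this is equivalent to
\begin{equation}\label{cent}
x\in F\ \text{ and }\ |x-\xi|^2-|y-\xi|^2>2\varrho|x-y|\quad\Longrightarrow\quad y\in F .
\end{equation}
The inequality in~\eqref{cent} holds whenever $|y-\xi|<|x-\xi|-2\varrho$. So, if $|F|=|B_1|$, then \eqref{cent} implies
\begin{equation}\label{ann}
B_{1-2\varrho}(\xi)\subset F\subset\ol{B_{1+2\varrho}(\xi)} .
\end{equation}

\begin{prop}\label{shrink}
There is $\gamma=\gamma(n)>0$ such that the following holds. Let $F$ be open, with $|F|=|B_1|$, and centered in $\ol{B_\varrho(\xi)}$. Let $E$ minimize~\eqref{scheme} with $F$ in place of $E_k$. Then:
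\begin{itemize}
\item[(i)] $E$ is centered in $\ol{B_\varrho(\xi)}$, and this ball contains $x_E$;
\item[(ii)] if $\varrho\leq\frac14$ and $\theta:=\gamma h$, then $E$ is centered in the closed ball with radius $(1-\theta)\varrho$ and center $(1-\theta)\xi+\theta x_E$.
\end{itemize}
\end{prop}

\begin{proof}
Take $\xi=0$ and set $\phi(x,y):=|x|^2-|y|^2-2\varrho|x-y|$. We first check that
\begin{equation}\label{dmon}
d_F(y)\leq d_F(x)\ \text{ if }\phi(x,y)\geq0,\qquad d_F(y)<d_F(x)\ \text{ if }\phi(x,y)>0 .
\end{equation}
Let $\Pi$ be admissible for $F$, and let $x\in\Pi$ and $w\in F$. If $w\in\Pi$, then $w_*\in F$ and $|x_*-w_*|=|x-w|$. Otherwise $|x_*-w|\leq|x-w|$. Hence $\dist(x_*,F)\leq\dist(x,F)$. In the same way $\dist(x,F^c)\leq\dist(x_*,F^c)$. This proves the weak inequality when $\phi>0$, and by continuity when $\phi\geq0$.

Suppose that $\phi(x,y)>0$ and $d_F(x)=d_F(y)$. The weak inequality holds for all nearby pairs, so $x$ is a local minimum of $d_F$ and $y$ is a local maximum. As $F$ is open, this forces $d_F(x)<0\leq d_F(y)$, a contradiction. Thus \eqref{dmon} holds.

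Given any half-space $\Pi=\{x\cdot e>\mu\}$, let
\[
A:=\{x\in\Pi\cap E:x_*\notin E\},\qquad A':=\{x\in\Pi\setminus E:x_*\in E\}.
\]
The part of $E$ that is symmetric across $\pa\Pi$ has no moment, so
\begin{equation}\label{moment}
\int_{A'}\delta_\Pi\,dx-\int_A\delta_\Pi\,dx=|E|\,(\mu-x_E\cdot e).
\end{equation}
We compare $E$ with its polarization $(E\setminus A)\cup A_*$, which has the same volume. The only interaction that changes is the one between $A$ and $A'_*$; one checks this with $K_\eps$ and lets $\eps\to0$. Minimality gives
\begin{equation}\label{pol}
2\int_A\int_{A'}\big(K(x-y)-K(x_*-y)\big)\,dy\,dx\leq\frac1h\int_A\big(d_F(x_*)-d_F(x)\big)\,dx .
\end{equation}

If $\mu>\varrho$, the integrand on the right is negative by~\eqref{dmon}, while the left-hand side is nonnegative. So $|A|=0$. Since $E$ consists of its points of density one, $\Pi$ is admissible for $E$. By~\eqref{moment}, $x_E\cdot e\leq\mu$. This proves~(i).

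For~(ii), suppose that $\gamma\leq\frac1{64}$. It remains to prove that $|A|=0$ when
\[
(1-\theta)\varrho+\theta\,x_E\cdot e<\mu\leq\varrho .
\]
Put $\tau:=\varrho-\mu\geq0$ and $\beta:=\mu-x_E\cdot e$. Then $\tau<\theta(\tau+\beta)$ and $\tau+\beta\leq2\varrho$. Therefore
\begin{equation}\label{tb}
\beta>0,\qquad\tau\leq2\theta\beta,\qquad\tau\leq\tfrac1{128}.
\end{equation}
By (i) and~\eqref{ann}, $B_{1/2}\subset E\subset\ol{B_{3/2}}$. For $x\in A$ and $y\in A'$, we thus have $|x_*-y|=|x-y_*|\leq3$. By \eqref{key} with $D=3$, and by~\eqref{moment}, the left-hand side of~\eqref{pol} is at least
\begin{equation}\label{gain}
8\kappa\,|B_1|\,\beta\int_A\delta_\Pi\,dx .
\end{equation}

We now show that the right-hand side of~\eqref{pol} carries the same weight. Namely,
\begin{equation}\label{cost}
d_F(x_*)-d_F(x)\leq16\,\tau\,\delta_\Pi(x)\qquad\text{for }x\in A .
\end{equation}
Write $y:=x_*$ and $\ell:=|x-y|=2\delta_\Pi(x)$. Then $x-y=\ell e$, $|x|^2-|y|^2=2\mu\ell$ and $\ell+\varrho\leq4$. Since $y\notin E$, we have $|y-\varrho e|\geq\frac14$. Let $v$ be the vector of length $t:=8\tau\ell$ in the direction of $y-\varrho e$. Using $|\ell e+v|\leq\ell+e\cdot v+t^2/(2\ell)$ and~\eqref{tb}, we get
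\begin{align*}
\phi(x,y-v)&\geq-2\tau\ell+2t\,|y-\varrho e|-t^2\Big(1+\frac\varrho\ell\Big)\\
&\geq2\tau\ell-64\tau^2\ell\,(\ell+\varrho)\geq0 .
\end{align*}
As $d_F$ is $1$-Lipschitz, \eqref{dmon} gives $d_F(y)\leq d_F(y-v)+t\leq d_F(x)+t$, which is~\eqref{cost}.

From \eqref{pol}--\eqref{cost} we obtain
\[
8\kappa|B_1|\,\beta\int_A\delta_\Pi\,dx\leq32\,\gamma\,\beta\int_A\delta_\Pi\,dx .
\]
Here $\kappa\geq3^{-n-3}$. So $|A|=0$ if $\gamma$ is small, depending only on $n$.
\end{proof}

To reach the situation in~(ii), we use the following facts from~\cite[Section~3]{FFMMM}. A bounded set $E$ is a \emph{$\Lambda$-minimizer} if $P_s(E)\leq P_s(G)+\Lambda|E\triangle G|$ for all bounded $G$.
\begin{itemize}
\item[(R1)] There are $c,r_0>0$, depending on $n,s,\Lambda$, such that $|E\cap B_r(x)|\geq cr^n$ and $|B_r(x)\setminus E|\geq cr^n$ for all $x\in\pa E$ and $r\leq r_0$.
\item[(R2)] If $\Lambda$-minimizers $G_k$ converge in measure to $B_1$, then for large $k$ we have $\pa G_k=\{(1+u_k(x))x:x\in\Sph\}$, with $\|u_k\|_{C^1}\to0$.
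\end{itemize}

\begin{lem}\label{apriori}
In the setting of Theorem~\ref{flow}, the sets $E_k$, $k\geq1$, are open $\Lambda$-minimizers contained in a fixed ball, and
\begin{equation}\label{tube}
\big|\{|d_{E_k}|\leq\tau\}\big|\leq C\tau^s\qquad\text{for }0<\tau\leq r_0 .
\end{equation}
The constants $\Lambda$, $C$ and $r_0$ do not depend on $k$.
\end{lem}

\begin{proof}
The set $E_k$ minimizes $G\mapsto\int_Gd_{E_k}$, so $P_s(E_k)$ is nonincreasing. If $E_0\subset B_\varrho$, then $E_0$ is centered in $\ol{B_\varrho}$. Suppose that $E_k$ is open and centered in $\ol{B_\varrho}$. By Proposition~\ref{shrink}(i), so is $E:=E_{k+1}$ centered in this ball, and by~\eqref{ann} both sets lie in $B_R$ with $R:=2+2\varrho$.

Intersection with a ball does not increase $P_s$, see~\cite[Appendix~B]{FFMMM}. To check $\Lambda$-minimality it is therefore enough to consider $G\subset B_R$ with $P_s(G)\leq P_s(E_0)$. Taking $\Lambda\geq2P_s(E_0)/|B_1|$, we may also assume that $|E\triangle G|\leq|B_1|/2$. Choose $t$ with $|tG|=|B_1|$, so that $|t-1|\leq C|E\triangle G|$. We have $P_s(tG)=t^{n-s}P_s(G)$ and, since $d_{E_k}$ is $1$-Lipschitz,
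\[
\Big|\int_{tG}d_{E_k}\,dx-\int_Ed_{E_k}\,dx\Big|\leq C|E\triangle G| .
\]
Testing~\eqref{scheme} with $tG$ shows that $E$ is a $\Lambda$-minimizer, with $\Lambda$ independent of $k$. By (R1), $E$ is open, which closes the induction.

Also by (R1), each ball $B_\tau(x)$ with $x\in\pa E$ contributes at least $c\tau^{n-s}$ to $P_s(E)$. A maximal disjoint family of such balls has at most $C\tau^{s-n}$ members, and their triples cover $\{|d_E|\leq\tau\}$. This gives~\eqref{tube}.
\end{proof}

\begin{lem}\label{limit}
In the setting of Theorem~\ref{flow}, $|E_k\triangle B_{E_k}|\to0$.
\end{lem}

\begin{proof}
Fix $k\geq1$ and put $F:=E_k$. Translate so that $x_F=0$. Then $F\subset B_R$ for some $R\geq1$ independent of $k$. Constants below do not depend on $k$, $e$ or $\tau$. For $U\subset(-R,R)$ and $G\subset B_R$, define
\[
m(U):=\min_{r\geq0}\int_{U\triangle(-r,r)}|t|\,dt,\qquad M_e(G):=\int_{e^\perp}m(G_z)\,dz .
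\]
Clearly $|M_e(G)-M_e(G')|\leq R\,|G\triangle G'|$.

We use the continuous Steiner symmetrization with unit speed, see \cite[Section~2.2]{CHVY} and~\cite{B}. If $U$ is a finite union of intervals, each interval moves with velocity $-\sgn m_I$, and intervals merge when they meet. This defines $U^\tau$, and open sets are treated by increasing approximation. The operation preserves measure and inclusions, and changes $U$ only within distance $\tau$ of its boundary. Let $F^\tau\subset B_R$ be the set with slices $(F_z)^\tau$.

For finite unions, the derivative of $\int_{U^\tau}t^2\,dt$ is $-2\sum_I|I|\,|m_I|$. This is at most $-2m(U^\tau)$, by the computation that gave~\eqref{Ne}. After approximation and integration in $z$,
\begin{equation}\label{inertia}
\int_{F^\tau}|x|^2\,dx\leq\int_F|x|^2\,dx-2\int_0^\tau M_e(F^\sigma)\,d\sigma .
\end{equation}
Take $D=2R$ in~\eqref{split}. The interaction of two moving intervals through $L_\eps$ has derivative $(\sgn m_I-\sgn m_J)\Phi(I,J)$, which is nonnegative by Lemma~\ref{two} with $b=0$. By the same approximation, $\iint_{F^\tau\times F^\tau}L_\eps(x-y)$ is nondecreasing in $\tau$. For $G\subset B_R$ we have
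\[
\iint_{G\times G}K_\eps(x-y)=\iint_{G\times G}L_\eps(x-y)+\kappa_\eps D^2|G|^2-2\kappa_\eps|G|\int_G|x-x_G|^2\,dx,
\]
and $P_s(G)$ is the limit of $|G|\,\|K_\eps\|_{L^1}-\iint_{G\times G}K_\eps(x-y)$ as $\eps\to0$. Since $\int_G|x-x_G|^2\leq\int_G|x|^2$, with equality for $G=F$, \eqref{inertia} yields
\[
P_s(F^\tau)\leq P_s(F)-4\kappa|B_1|\int_0^\tau M_e(F^\sigma)\,d\sigma .
\]

For $\sigma\leq\tau\leq r_0$, the set $F^\sigma\triangle F$ lies in $\{|d_F|\leq\tau\}$, whose measure is bounded by~\eqref{tube}. Also $\int_Gd_F-\int_Fd_F=\int_{G\triangle F}|d_F|$ for every $G$. Testing~\eqref{scheme} with $F^\tau$, we find
\[
P_s(E_{k+1})\leq P_s(F^\tau)+\frac Ch\tau^{1+s}\leq P_s(E_k)-c\,\tau M_e(F)+\frac{C}h\tau^{1+s}.
\]
The sequence $P_s(E_k)$ converges. Letting first $k\to\infty$ and then $\tau\to0$, we get
\begin{equation}\label{Mto0}
\sup_eM_e(E_k-x_{E_k})\to0 .
\end{equation}

Finally, consider the pairs $(t,t')\in U\times U^c$ with $|t'|<|t|$. For any $r$, one of $t,t'$ lies in $Z:=U\triangle(-r,r)$, and $|Z|^2\leq4\int_Z|t|\,dt$. So these pairs form a set of area at most $8R\,m(U)^{1/2}$. Any $x\in F\setminus B_1$ and $y\in B_1\setminus F$ give such a pair on the line through them. By polar coordinates for $x-y$ and H\"older's inequality,
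\[
\tfrac14|F\triangle B_1|^2=|F\setminus B_1|\,|B_1\setminus F|\leq C\int_{\Sph}\int_{e^\perp}m(F_z)^{1/2}\,dz\,de\leq C\sup_eM_e(F)^{1/2}.
\]
The lemma now follows from~\eqref{Mto0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flow}]
Let $\eps>0$ be small. By Lemmata~\ref{apriori} and~\ref{limit} and by (R2), there is $k_0$ such that $G:=E_{k_0}-x_{E_{k_0}}$ is bounded by a radial graph $1+u$ with $\|u\|_{C^1}\leq\eps$. If $x\in G$, $y\notin G$ and $|x|>|y|$, then both points are within distance $\eps$ of $\Sph$, and
\[
|x|^2-|y|^2\leq3\big(u(x/|x|)-u(y/|y|)\big)\leq C\eps|x-y| .
\]
By~\eqref{cent}, $E_{k_0}$ is centered in a ball of radius $\frac14$, provided that $\eps$ is small enough.

We now iterate Proposition~\ref{shrink}(ii). For $k\geq k_0$, the set $E_k$ is centered in a closed ball of radius $\varrho_k:=\frac14(1-\gamma h)^{k-k_0}$. Each of these balls is obtained by contracting the previous one towards one of its points, so they are nested and have a common point $x_\infty$. By~\eqref{ann},
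\[
B_{1-3\varrho_k}(x_\infty)\subset E_k\subset\ol{B_{1+3\varrho_k}(x_\infty)} .
\]
Since $\varrho_k\leq\frac14e^{-\gamma(k-k_0)h}$, the theorem follows, after enlarging $C$ to cover $k<k_0$.
\end{proof}

\begin{rem}\label{rem:uniform}
If $E_0$ is centered in a ball of radius $\frac14$, we may take $k_0=0$. Then Theorem~\ref{flow} holds with $C=1$ for every $h\in(0,1]$. Up to null sets, the inclusions pass to every limit in measure of the discrete flows as $h\to0$.
\end{rem}

\end{document}
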